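\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\En}{\mathcal E}

\title[Sharp consistency thresholds for CkNN]{Sharp consistency thresholds for the continuous $k$-nearest neighbors graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The continuous $k$-nearest neighbors (CkNN) graph joins two of $N$ sample points when their distance is less than $\delta$ times the geometric mean of their $k$th-neighbor distances. We analyze this graph with its empirical distances, for every $k=o(N)$, including constant $k$. On any compact $m$-dimensional manifold, its Vietoris--Rips complex is shown to have the homotopy type of the manifold for an explicit range of $\delta$. This proves the topological consistency conjectured by Berry and Sauer in the compact case. On closed manifolds the lower end of the range is determined to the exact exponent. We also find the range in which the unnormalized graph Laplacian converges spectrally. For constant $k$ it is exactly $N^{1/(2km)}\ll\delta\ll N^{1/m-1/(4k)}$, which is nonempty if and only if $4k>m+2$. Finally, the conjectured topological uniqueness and the conjectured extensions to non-compact manifolds are disproved.
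\end{abstract}

\maketitle

\section{Introduction}

A point cloud can be turned into a topological space by joining nearby points and filling in the cliques. When the sampling is uneven, nearness should be measured on a local scale. The CkNN construction of Berry and Sauer \cite{BS}, an unweighted relative of the self-tuning kernel \cite{ZP}, takes this scale to be the distance $r_x$ from $x$ to its $k$th nearest neighbor.

Their main theorem \cite[Theorem 2]{BS} concerns an idealization in which $r_x$ is replaced by a deterministic function. For a compact $m$-dimensional manifold sampled with density $q$, it singles out $q^{-1/m}$ as the only function for which the unnormalized Laplacian converges spectrally to a Laplace--Beltrami operator, and concludes that the connected components are recovered. They conjectured that the convergence extends to non-compact manifolds. They also conjectured \cite[Conjecture 1]{BS} that CkNN is the unique construction of its form whose Vietoris--Rips (VR) complex has the correct homology.

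Later work has left two gaps. The first is higher homology. Hickok \cite{Hi} proved reconstruction for the \v Cech complex of the exact density-scaled metric, but to our knowledge the conjecture for CkNN has remained open. The second is the randomness of the radii. Empirical radii are treated in \cite{CW,CTW}, for pointwise limits and quadratic forms, under the hypothesis $k\gg\log N$, which makes all radii close to their population values. However, CkNN is intended for small fixed $k$. Then $r_x$ does not concentrate, and the ratio of the largest radius to the smallest grows like a power of $N$.

In this article we treat the empirical graph for every $k=o(N)$. Theorem \ref{geom} gives the range of $\delta$ for consistent clustering and for spectral convergence. Theorem \ref{top} shows that the VR complex recovers the homotopy type of any compact manifold, and locates the threshold on closed manifolds. The thresholds come from three kinds of rare configuration. A tight group of $k+1$ points can become disconnected. If it stays connected, it can still carry a localized eigenvector. And $m+1$ points with very large radii can span a simplex that creates a spurious $m$-cycle.

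The results are stated in Section \ref{s2}. Section \ref{s3} contains two deterministic lemmas that lead from cliques to homotopy type. Section \ref{s4} disproves the remaining parts of the conjectures. The probabilistic proofs, and a fuller comparison with earlier work, are in Section \ref{s5}.

\section{Continuous scaling with empirical radii}\label{s2}

\subsection{The graph and its length scales}

\begin{assum}\label{A}
$\M\subset\R^n$ is a compact $C^2$ submanifold of dimension $m\ge1$, possibly disconnected and possibly with $C^2$ boundary. The set $X$ consists of $N$ independent samples from $\mu=q\,dV$, with $q$ continuous and positive. The integer $k=k_N\ge1$ is constant or tends to infinity, $k/N\to0$, and $k/\log N\to\kappa\in[0,\infty]$.
\end{assum}

Every sequence $k=o(N)$ has a subsequence of this kind. Let $r_x$ be the distance from $x\in X$ to its $k$th nearest neighbor in $X\setminus\{x\}$. The CkNN graph $G$ has an edge between $x$ and $y$ when
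\[ \|x-y\|<\delta\sqrt{r_xr_y},\qquad \delta=\delta_N . \]
Write $K$ for its VR (clique) complex and $L=D-W$ for its unnormalized Laplacian.

Let $\omega$ be the volume of the unit ball in $\R^m$, let $\rho=q^{-1/m}$ have extreme values $\rho_-\le\rho_+$, and put
\[ \ell=\Big(\frac{k}{\omega N}\Big)^{1/m},\quad \ell_+=\Big(\frac{k+\log N}{N}\Big)^{1/m},\quad h=\delta\ell,\quad \Lambda=k\delta^m=\omega Nh^m . \]
These are the orders of a typical radius, the largest radius, a typical edge length and a typical degree. In terms of the \emph{relative radius} $a_x=r_x/(\ell\rho(x))$, the edge condition is $\|x-y\|^2<h^2\rho(x)\rho(y)a_xa_y$.

The limit law of $a_x$ is that of a variable $\xi$. For constant $k$, $k\xi^m$ has the Gamma$(k,1)$ law, and $\xi=1$ when $k\to\infty$. The Laplacian is normalized by
\[ c_N=\frac{\gamma^2\Lambda h^2}{2(m+2)},\qquad \gamma=\E\,\xi^{(m+2)/2}. \]
The target is the Neumann Laplace--Beltrami operator of $\tilde g=q^{2/m}g$, which is the operator on $L^2(\mu)$ with form
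\[ \En(u)=\int_\M|\nabla u|^2q^{1-2/m}\,dV,\qquad u\in H^1(\M). \]
Its eigenvalues are $0=\lambda_1\le\lambda_2\le\cdots\to\infty$, and its eigenfunctions are continuous on $\M$ by elliptic regularity. For functions on $X$ put $\|f\|_N^2=N^{-1}\sum_xf(x)^2$. We abbreviate ``with probability tending to one'' by w.h.p.

\begin{Def}
The graph gives a \emph{consistent clustering} if w.h.p.\ its components are the intersections of $X$ with the components of $\M$. It is \emph{spectrally consistent} if, for each $j$, the $j$th eigenvalue of $c_N^{-1}L$ tends to $\lambda_j$, and the $\|\cdot\|_N$-distance from the $j$th unit eigenvector to the restrictions of the unit eigenfunctions for $\lambda_j$ tends to $0$, both in probability.
\end{Def}

\subsection{The consistent range of parameters}

One formula gives the connectivity threshold for all $k$. Define
\[ \delta_*=\big(N^{1/(2k)}-1\big)^{1/m}, \]
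and consider the condition
\begin{equation}\label{C}\tag{C}
\delta\ge C_0\delta_*,\qquad\text{and }\ \delta/\delta_*\to\infty\ \text{ if $k$ is constant.}
\end{equation}

\begin{thm}[Consistent geometry]\label{geom}
Under Assumption \ref{A} there are constants $c_0,C_0>0$, depending only on $\M$ and $q$, with the following properties.
\begin{enumerate}
\item[(a)] If \eqref{C} holds and $\delta\ell_+\to0$, then $G$ gives a consistent clustering.
\item[(b)] If \eqref{C} holds and $hN^{1/(4k)}\to0$, then $G$ is spectrally consistent.
\item[(c)] If $\delta\le c_0\delta_*$, or if $k$ is constant and $\delta=O(\delta_*)$, then with probability bounded away from zero $G$ has more components than $\M$, and $G$ is not spectrally consistent.
\item[(d)] If $G$ is spectrally consistent, then $hN^{1/(4k)}\to0$.
\end{enumerate}
\end{thm}

Higher homology has one more threshold. Let $\vartheta=(2+2/m)^m$, and let $\theta=1$ if $\partial\M=\emptyset$ and $\theta=1/2$ otherwise. For $\kappa<\infty$ define
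\begin{equation}\label{JH}
J(\tau)=\tau-\kappa-\kappa\log(\tau/\kappa),\qquad H(\tau)=(m+1)J(\theta\vartheta\tau)-mJ(\tau)\qquad(\tau\ge\kappa).
\end{equation}
We set $J=0$ on $[0,\kappa]$, and $J(\tau)=\tau$ when $\kappa=0$. Then $J$ is convex, and $H$ is strictly increasing because $\theta\vartheta\ge2$. We have $H(\kappa)>1$ exactly when $\kappa$ exceeds
\[ \kappa_*=\big[(m+1)(\theta\vartheta-1-\log(\theta\vartheta))\big]^{-1}. \]
For $\kappa\le\kappa_*$ let $\tau_*$ solve $H(\tau_*)=1$, and put $\alpha_*(\kappa)=J(\tau_*)$.

\begin{thm}[Consistent topology]\label{top}
Suppose that Assumption \ref{A} holds and $\delta\ell_+\to0$.
\begin{enumerate}
\item[(a)] Suppose that \eqref{C} holds, with $C_0$ large enough in terms of $\M,q,\kappa$. If $\kappa>\kappa_*$, or if $\kappa\le\kappa_*$ and $\liminf\log(\delta^m)/\log N>\alpha_*(\kappa)$, then w.h.p.\ $K$ is homotopy equivalent to $\M$.
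\item[(b)] If $\partial\M=\emptyset$, $\kappa<\kappa_*$ and $\delta^m=N^{\alpha+o(1)}$ with $0<\alpha<\alpha_*(\kappa)$, then the rank of $H_m(K;\mathbb Z)$ tends to infinity in probability.
\end{enumerate}
\end{thm}

Thus CkNN is topologically consistent on every compact manifold, for every $k$. Indeed, convexity gives $H\ge(m+2)J$, so $\alpha_*\le1/3$, and one may take $\delta^m=N^{2/3}$ if $\kappa<\infty$ and $\delta=1$ if $\kappa=\infty$. For $\kappa>\kappa_*$, a degree $\Lambda\ge C\log N$ suffices, and this order is optimal by Theorem \ref{geom}(c).

For constant $k$, closed $\M$, and $\delta^m=N^\alpha$ with $0<\alpha<1$, the results read as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|}\hline
Property & Range of $\alpha$\\\hline
Consistent clustering & $\alpha>\frac1{2k}$\\\hline
Correct homotopy type & $\alpha>\max\big\{\frac1{2k},\ \alpha_*(0)\big\}$\\\hline
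Spectral consistency & $\frac1{2k}<\alpha<1-\frac m{4k}$\\\hline
\end{tabular}
\end{center}
Here $\alpha_*(0)=[(m+1)(2+2/m)^m-m]^{-1}$, which is $1/7$ for curves and $1/25$ for surfaces. Each property fails outside its range, except that the homotopy type at $\alpha=\alpha_*(0)$ is not decided. A spectrally consistent $\delta$ exists if and only if $4k>m+2$. For the value $k=10$ used in \cite{BS}, this means $m\le37$.

\section{Manifold topology from the geometry of cliques}\label{s3}

From now on $c,C$ denote positive constants that may depend on $\M$, $q$ and fixed auxiliary parameters, but not on $N,k,\delta$. For $x\in\M$, $B(x,r)$ is the open ambient ball intersected with $\M$.

We use two standard facts. First, uniformly in $x$ as $r\to0$,
\begin{equation}\label{vol}
(\theta-o(1))\,\omega q(x)r^m\le\mu(B(x,r))\le(1+o(1))\,\omega q(x)r^m ,
\end{equation}
and $\theta$ may be replaced by $1$ on compact subsets of the interior. Second, $\M$ has positive reach \cite{Fe}. The nearest-point projection $\Pi$ is continuous near $\M$, the component of $y-x$ normal to $T_x\M$ is at most $C\|y-x\|^2$ for $x,y\in\M$, and the convex hull of a small ball $B(x,r)$ lies within $Cr^2$ of $\M$.

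Reconstruction by VR complexes at a single scale goes back to Latschev \cite{La}. Jung's theorem is used for this purpose in \cite{ALS,Ma}, and Dowker duality in \cite{Vi}. The next lemma combines these ideas in a form that allows each vertex its own scale.

\begin{lem}[Reconstruction]\label{rec}
Let $0<\eta<1$. Consider a graph on a finite set $Y\subset\M$ and a function $b:Y\to(0,c\eta]$, where $c>0$ is small in terms of $\M$. Suppose that
\begin{enumerate}
\item[(i)] for each clique $\sigma$ there is $y_\sigma\in\M$ with $\|y_\sigma-x\|\le b(x)$ for all $x\in\sigma$;
\item[(ii)] for each $y\in\M$ there is a vertex $z(y)$, within $\eta\min b$ of $y$, that is equal or adjacent to every vertex $x$ with $\|x-y\|\le(1+3\eta)b(x)$.
\end{enumerate}
Then the clique complex is homotopy equivalent to $\M$.
\end{lem}

\begin{proof}
Write points of the complex as probability vectors $p=(p_x)$. Take a partition of unity $\{\chi_\nu\}$ subordinate to finitely many balls $B(y_\nu,\eta\min b)$, and let $\psi(y)$ be the formal combination $\sum_\nu\chi_\nu(y)z(y_\nu)$. By (ii), every vertex of $\psi(y)$ is equal or adjacent to every $x$ with $\|x-y\|\le(1+2\eta)b(x)$. The vertices of $\psi(y)$ lie within $2\eta\min b$ of $y$, so they form a clique. Hence $\psi$ maps $\M$ continuously into the complex.

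Put $t_0=1/(2|Y|)$ and $\sigma_t(p)=\{x:p_x>t\}$, a nonempty clique for $0\le t\le t_0$. Define
\[ \phi(p)=\Pi\Big(\frac1{t_0}\int_0^{t_0}y_{\sigma_t(p)}\,dt\Big). \]
If $p_x>t_0$, every point in the average lies within $b(x)$ of $x$. The average is therefore within $Cb(x)^2\le\eta b(x)$ of $\M$, and
\begin{equation}\label{phi}
\|\phi(p)-x\|\le(1+\eta)b(x)\qquad\text{whenever }p_x>t_0 .
\end{equation}
Changing each coordinate of $p$ by at most $\epsilon$ changes $\sigma_t(p)$ only for a set of $t$ of measure at most $|Y|\epsilon$. So $\phi$ is continuous.

Let $p'$ be the normalization of $((p_x-t_0)_+)_x$. The points $p$ and $p'$ lie in a common simplex. By \eqref{phi}, so do $p'$ and $\psi\phi(p)$. Linear homotopies give $\psi\phi\simeq\mathrm{id}$. Also $\|\phi\psi(y)-y\|\le4\max b$ by \eqref{phi}, so projecting line segments by $\Pi$ gives $\phi\psi\simeq\mathrm{id}$.
\end{proof}

To check (i) we need a version of Jung's theorem for geometric means. It is the source of the constant $\vartheta$.

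\begin{lem}[Jung inequality for geometric means]\label{jung}
Let finitely many points $x_i\in\R^m$ and numbers $u_i>0$ satisfy $|x_i-x_j|^2\le u_iu_j$. There is a point $y$ in their convex hull with $|y-x_i|^2\le\Theta u_i$ for all $i$, where
\[ (m+1)\vartheta\,\Theta^m\le\max_{|S|\le m+1}\ \sum_{i\in S}u_i^m . \]
\end{lem}

\begin{proof}
Let $y$ minimize $\max_i|y-x_i|^2/u_i$, with value $\Theta$, which we may assume positive. By optimality and Carath\'eodory's theorem, $y=\sum_{i\in S}w_ix_i$ is a convex combination, with positive weights, of at most $m+1$ points attaining the maximum. Hence
\[ \Theta\sum_iw_iu_i=\sum_iw_i|x_i-y|^2=\tfrac12\sum_{i\ne j}w_iw_j|x_i-x_j|^2\le\tfrac12\sum_{i\ne j}w_iw_ju_iu_j . \]
Put $p_i=w_iu_i/\sum_jw_ju_j$ and $v_i=2\Theta/u_i$. The inequality becomes $\sum p_i(p_i+v_i)\le1$. By the AM--GM inequality, and then Jensen's inequality for $t\mapsto t^{-1/(m+1)}$,
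\[ 1\ge\frac{m+1}{m^{m/(m+1)}}\sum_ip_i(p_iv_i^m)^{1/(m+1)}\ge\frac{m+1}{m^{m/(m+1)}}\Big(\sum_iv_i^{-m}\Big)^{-1/(m+1)}. \]
Thus $\sum_{i\in S}u_i^m\ge(2\Theta)^m(m+1)^{m+1}m^{-m}=(m+1)\vartheta\,\Theta^m$.
\end{proof}

\section{Non-uniqueness and non-compact manifolds}\label{s4}

The uniqueness conjecture concerns the \emph{multi-scale} graphs, with edges $\|x-y\|<\delta\sqrt{\varrho(x)\varrho(y)}$ for a deterministic function $\varrho$. For constant $\varrho$, consistency on closed manifolds is known \cite{La}, as \cite{BS} also notes. In fact, on a compact manifold topology does not distinguish between bandwidths at all.

\begin{prop}
Under Assumption \ref{A}, let $\varrho$ be continuous and positive. If $\delta\to0$ and $N\delta^m\ge C\log N$ with $C$ large, then w.h.p.\ the VR complex of the multi-scale graph is homotopy equivalent to $\M$.
\end{prop}

\begin{proof}
Apply Lemma \ref{rec} with $b(x)=\frac34\delta\varrho(x)$ and $\eta=1/20$. A clique containing $x$ has diameter at most $(1+o(1))\delta\varrho(x)$. By Jung's classical theorem it lies within $(2^{-1/2}+o(1))\delta\varrho(x)$ of a point of its convex hull, and projecting this point gives (i). W.h.p.\ $X$ is $\eta\min b$-dense in $\M$, and the nearest sample point satisfies (ii) because $\frac34(1+4\eta)<1$.
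\end{proof}

The conjecture could therefore hold only in the sense that CkNN alone remains consistent on non-compact manifolds. It does not remain so, even on straight lines.

\begin{thm}[Non-compact manifolds]\label{nonc}\
\begin{enumerate}
\item[(a)] Let $\M=\R$, let $q$ be the standard Gaussian density, and let $\varrho=1/q$. The operator $\Delta_{\tilde g}$ has discrete spectrum. However, if $\delta\to0$ and $N\delta^2\gg\log^{3/2}(1/\delta)$, the second eigenvalue of $(N\delta^3)^{-1}L$ for the multi-scale graph tends to infinity in probability.
\item[(b)] Let $\M=\R\times\{0,1\}\subset\R^2$, $q(t,i)=[2\pi(1+t^2)]^{-1}$ and $\varrho=1/q$. For every sequence $\delta$, the probability that the multi-scale graph has exactly two components stays bounded away from one.
\item[(c)] For $\M$ and $q$ as in (b), with probability bounded away from zero there is no pair $(k,\delta)$ for which the components of the empirical CkNN graph are the samples on the two lines.
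\end{enumerate}
\end{thm}

In (a), $N\delta^3$ is the order of the normalization in \cite{BS}, and the bandwidth $\delta\propto N^{-1/3}$ recommended there is covered. Like the Gaussian examples of \cite{BS}, these examples have no lower bound on the injectivity radius of $\tilde g$. This is unavoidable, since a manifold without boundary that has finite volume, bounded curvature and such a bound is compact.

\begin{proof}
(a) The manifold $(\R,\tilde g)$ is isometric to $(0,1)$, so the spectrum is discrete. We have $(x-y)^2\le(1+x^2)(1+y^2)$ and $(1+y^2)q(y)<1$. So every vertex in $U=\{x:(1+x^2)q(x)\le\delta^2\}$ is adjacent to all others. By the Gaussian tail estimate, $\mu(U)\asymp\delta^2\log^{-3/2}(1/\delta)$, and w.h.p.\ $U$ contains at least $N\mu(U)/2$ vertices. If $\sum_yf(y)=0$, then
\[ f^\top Lf\ge\tfrac12\sum_{x\in U\cap X}\sum_y(f(x)-f(y))^2\ge\tfrac12|U\cap X|\sum_yf(y)^2 . \]
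The second eigenvalue is therefore at least $c\,\delta^{-1}\log^{-3/2}(1/\delta)$.

(b) Put $t=\tan\phi$, so that $\phi$ is uniform on the circle $\R/\pi\mathbb Z$. The edge condition becomes
\[ \sin^2(\phi-\phi')+|i-i'|\cos^2\phi\cos^2\phi'<(2\pi\delta)^2 . \]
Take first $\delta=\delta_s=(\log N-s)/N$ with $s$ fixed. Call a spacing between consecutive angles on one line \emph{long} if it is at least $\arcsin(2\pi\delta_s)$. The number of long spacings, on the whole circle or in a fixed arc, is asymptotically Poisson with mean proportional to $e^s$ \cite{Da}.

With probability bounded away from zero, neither line has a long spacing. Each line is then connected. There is also a point on the first line within half a long spacing of $\pi/2$, and a point on the second within half a long spacing of that one. These two are adjacent, so the graph is connected. On the other hand, two consecutive long spacings in the arc $|\phi|<\pi/4$ enclose a separate component, since no edge joins the two lines there.

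Along a subsequence, either $\delta\ge\delta_s$ for some $s$, or eventually $\delta\le\delta_s$ for every $s$. By monotonicity, in the first case the graph is connected with probability bounded away from zero. In the second case the number of components tends to infinity in probability.

(c) Let $T_1>T_2>T_3$ be the largest first coordinates, and let $x,y$ be the points at $T_1,T_2$. After division by $N$, the $T_i$ converge in law to the top points of a Poisson process of intensity $dt/(\pi t^2)$. So with probability bounded away from zero, $x$ and $y$ are on different lines and $T_2-T_3\ge d\ge2$, where $d=T_1-T_2$. In that case $r_y\ge d$ for every $k$.

Let $z$ be another sample on the line of $x$, with first coordinate $T_2-e$, so that $e\ge d$. Since $r_z\le r_y+\|y-z\|\le r_y+e+1$,
\[ \frac{\|x-z\|^2}{r_z}\ge\frac{d(d+e)^2}{(d+e+1)\,r_y}\ge\frac{8d^2}{5r_y}\ge\frac{\|x-y\|^2}{r_y}. \]
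Thus if $x$ has a neighbor on its own line, it is also adjacent to $y$. Whether or not it has such a neighbor, the components are wrong.
\end{proof}

\section{Convergence of the empirical graph}\label{s5}

Pointwise limits for variable bandwidths were obtained in \cite{THJ}, and rates with empirical radii in \cite{CW,CTW}. Spectral rates for the ordinary kNN graph, with $k$ at least logarithmic, are proved in \cite{CG}. These works give rates, which we do not. Their treatment of the radii rests on uniform concentration, which fails for $k=O(\log N)$.

Our spectral proof follows the variational method of \cite{BIK,GS}, with a separate estimate for vertices of small radius. That low degrees can spoil the unnormalized spectrum was observed in \cite{vL}. A similar dichotomy between homogenization and localization is known for random conductances on the lattice \cite{Fl,FHS}. In the topological proof we delete dominated vertices as in \cite{BM}, and detect spurious homology with cross-polytopes as in \cite{Ka}.

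\subsection{The distribution of the radii}

We often replace $X$ by a Poisson process of intensity $N\mu$. Let $\mu(A)\le1/2$ and let $j$ be bounded. The probability that $i$ of $N-j$ samples fall in $A$, divided by its Poisson counterpart, equals
\[ \frac{\Pb(\mathrm{Poi}(N\mu(A^c))=N-j-i)}{\Pb(\mathrm{Poi}(N)=N-j)}\le C . \]
So an event determined by the points in $A$ has at most $C$ times its Poisson probability, also after conditioning on the positions of $j$ vertices. Every use of the Poisson model below is transferred in this way.

Given the position of $x$, a union bound and Chernoff's inequality give, in both models,
\begin{equation}\label{tails}
\Pb(a_x\le s)\le(Cs^m)^k,\qquad \Pb(a_x>t)\le e^{-ckt^m}\quad(t\ge C).
\end{equation}
The second bound also holds given the position of another vertex. Hence w.h.p.
\begin{equation}\label{rmax}
\max_xr_x\le C_1\ell_+ ,
\end{equation}
and all edges are shorter than $C_1\delta\ell_+$.

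Condition on vertices $x,y$ in a compact subset of the interior, and if $k$ is constant assume $\|x-y\|/\ell\to\infty$. Then
\begin{equation}\label{joint}
(a_x,a_y)\text{ converges in law to two independent copies of }\xi .
\end{equation}
This follows from \eqref{vol}, by the Poisson limit for counts in disjoint balls if $k$ is constant, and by the law of large numbers otherwise.

Fix a small $a_0<1/2$ with $a_0\rho_+\le1/2$, and call $x$ \emph{good} if $a_x\ge a_0$. Note that \eqref{C} implies $\Lambda\ge\frac12C_0^m\log N$.

\begin{lem}[Good vertices]\label{good}
Let $0<\varepsilon\le1$ and $h\to0$, and let \eqref{C} hold with $C_0$ large in terms of $\varepsilon$. Then w.h.p.:
\begin{enumerate}
\item[(a)] every ball $B(y,\varepsilon h)$ contains at least $c\Lambda$ good vertices and at most $C\Lambda$ vertices;
\item[(b)] for each vertex $x$ that is not good, $B(x,\varepsilon h\sqrt{a_x})$ contains at least $c\Lambda a_x^{m/2}$ good vertices.
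\end{enumerate}
\end{lem}

\begin{proof}
Chernoff's inequality and a union bound over an $\varepsilon h/2$-net show that every such ball contains between $c\Lambda$ and $C\Lambda$ vertices. If $k\ge\log N$, then by \eqref{tails} all vertices are good w.h.p., and we are done. Assume $k<\log N$, so that $N^{1/(2k)}\le3\delta_*^m$, and use the Poisson model.

The number of vertices in $B(y,\ell/2)$ has mean at least $2c_1k$ for some $c_1>0$. Call $B(y,\ell)$ \emph{successful} if $B(y,\ell/2)$ contains more than $c_1k$ vertices, all good. This depends only on the points in $B(y,\ell)$. For small $a_0$ and all $k\ge1$, the failure probability is at most
\[ e^{-c_1k/4}+Ck(Ca_0^m)^k\le e^{-c_1k/8}. \]
If $S$ counts the successes among $n'$ disjoint balls, then for a large constant $A$,
\[ \E e^{-AkS}\le(e^{-c_1k/8}+e^{-Ak})^{n'}\le e^{-c_1kn'/16}. \]
Hence $\Pb(S\le cn')\le e^{-ckn'}$. For $C_2\ell\le R\le h$, the annulus $B(y,R)\setminus B(y,\ell)$ contains $c(R/\ell)^m$ disjoint balls of radius $\ell$. Therefore, outside an event of probability $e^{-cNR^m}$ that is independent of the points in $B(y,\ell)$, the annulus contains $cNR^m$ good vertices. Taking $R=\varepsilon h/2$ and a union bound over the net proves (a).

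For (b), define $s_0$ by $\varepsilon\delta\sqrt{s_0}=C_2$, and let $s$ run over the numbers $2^js_0<a_0$, $j\ge0$. The event $s\le a_x<\min(2s,a_0)$ depends only on $B(x,\ell)$. Apply the annulus estimate with $R=\varepsilon h\sqrt s$. By \eqref{tails}, the probability that some vertex has $a_x<s_0$ or violates (b) is at most
\[ N(Cs_0^m)^k+CN\sum_s(Cs^m)^k\exp(-ck\delta^ms^{m/2})\le CN(C\delta^{-2m})^k . \]
Here we used that $\sum w^2e^{-cw}\le C$ along the geometric sequence $w=\delta^ms^{m/2}$. The right side is at most $(C(\delta_*/\delta)^{2m})^k$, which tends to zero by \eqref{C}.
\end{proof}

Put $\varepsilon_0=a_0\rho_-/8$. Good vertices at distance less than $8\varepsilon_0h$ are adjacent. For $\varepsilon=\varepsilon_0$, the good vertices in Lemma \ref{good}(b) are neighbors of $x$.

\begin{proof}[Proof of Theorem \ref{geom}(a)]
By Lemma \ref{good}(a), the good vertices in each component of $\M$ are connected. By (b), every other vertex has a good neighbor. By \eqref{rmax}, no edge joins different components of $\M$.
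\end{proof}

\subsection{Spectral convergence}

\begin{proof}[Proof of Theorem \ref{geom}(b)]
Write $\En_N(f)=(c_NN)^{-1}f^\top Lf$, and recall that $c_N\asymp\Lambda h^2$. We work on the event of Lemma \ref{good} with $\varepsilon=\varepsilon_0$.

\emph{Step 1: interpolation.} Take a maximal $\varepsilon_0h$-separated set $\{y_\nu\}\subset\M$, and a partition of unity $\{\chi_\nu\}$ subordinate to the balls $B_\nu=B(y_\nu,2\varepsilon_0h)$ with $|\nabla\chi_\nu|\le C/h$. Let $\bar f_\nu$ be the mean of $f$ over the good vertices in $B(y_\nu,\varepsilon_0h)$, and put $If=\sum\bar f_\nu\chi_\nu$.

If $B_\nu$ meets $B_{\nu'}$, the two averaging sets together form a clique, and each has at least $c\Lambda$ elements. Jensen's inequality and bounded overlap give
\[ \sum_{B_\nu\cap B_{\nu'}\neq\emptyset}(\bar f_\nu-\bar f_{\nu'})^2\le C\Lambda^{-2}f^\top Lf . \]
Consequently $\|If\|_{L^2}\le C\|f\|_N$ and
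\begin{equation}\label{I1}
\|\nabla If\|_{L^2}^2\le C\En_N(f),\qquad\sum_\nu h^m\big(\operatorname{osc}_{B_\nu}If\big)^2\le Ch^2\En_N(f).
\end{equation}
Similarly, the sum of $(f(z)-\bar f_\nu)^2$ over good $z$ and all $\nu$ with $\|z-y_\nu\|<3\varepsilon_0h$ is at most $C\Lambda^{-1}f^\top Lf$.

Let $x\in B_\nu$ have $s\le a_x<a_0$. Average the inequality
\[ (f(x)-\bar f_\nu)^2\le2(f(x)-f(z))^2+2(f(z)-\bar f_\nu)^2 \]
over the good neighbors $z$ from Lemma \ref{good}(b), of which there are at least $c\Lambda s^{m/2}$. Each $z$ is used by at most $C\Lambda$ vertices $x$. Summing, we obtain for $0<s\le a_0$
\begin{equation}\label{I2}
\frac1N\sum_{x:\,a_x\ge s}(f(x)-If(x))^2\le Cs^{-m/2}h^2\En_N(f).
\end{equation}

\emph{Step 2: the lower bound for the energy.} We claim that every subsequence has a further subsequence along which, almost surely, the following holds. If $\En_N(f_N)$ is bounded and $If_N\to u$ in $L^2$, then
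\begin{equation}\label{liminf}
\liminf\En_N(f_N)\ge\En(u).
\end{equation}
By \eqref{I1}, $If_N\to u$ weakly in $H^1$.

Fix finitely many disjoint intervals $A_j=[s_j,s_j')$, with $s_j>0$ and $p_j=\Pb(\xi\in A_j)>0$, whose endpoints are not atoms of $\xi$. Fix a small $\eta>0$. Cover $\M$, up to a null set, by finitely many small disjoint open patches $U$ in the interior. As coordinates on $U$ use the projection to the tangent plane at a point $x_0\in U$, divided by $\rho(x_0)$. If the patches are small enough, then in these coordinates:
\begin{itemize}
\item $\mu$ has density within $1\pm\eta$;
\item $\|x-y\|\le(1+\eta)|x-y|\sqrt{\rho(x)\rho(y)}$;
\item the Euclidean Dirichlet integral of $u$ is at least $1-\eta$ times the contribution of $U$ to $\En(u)$.
\end{itemize}

Fix a compact set $U'\subset U$, and tile a compact neighborhood of it in $U$ by cubes $Q$ of diameter $\eta h$. Call $Q$ \emph{full} if for each $j$ it contains at least $(1-2\eta)p_jN|Q|$ vertices with $a_x\in A_j$. By \eqref{joint}, the number $Z$ of these vertices satisfies $\E Z\sim p_jN\mu(Q)\to\infty$ and $\E Z(Z-1)\sim(\E Z)^2$, uniformly in $Q$. (For constant $k$ we use $h/\ell=\delta\to\infty$.) By Chebyshev's inequality, the volume of the cubes that are not full tends to zero in probability. Choose the subsequence so that this holds almost surely for a countable family of the choices above, and so that the event of Lemma \ref{good} eventually holds.

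On a full cube, let $F_j$ be the mean of $f_N$ over its vertices with $a_x\in A_j$. Elsewhere let $F_j=If_N$. By \eqref{I1} and \eqref{I2}, the functions $(F_j-If_N)/h$ are bounded in $L^2$. Pass to a subsequence that attains the lower limit in \eqref{liminf} and along which they have weak limits $w_j$. Then
\[ D_{jl}(y,z)=\frac{F_l(y+hz)-F_j(y)}h\ \rightharpoonup\ z\cdot Du(y)+w_l(y)-w_j(y) \]
weakly in $L^2$, for $y\in U'$ and bounded $z$. Let $\zeta(y,z)$ indicate that $y$ and $y+hz$ both lie in full cubes. Since $\zeta\to1$ in measure, $\zeta D_{jl}$ has the same weak limit.

If $|z|<R_{jl}=\sqrt{s_js_l}/(1+\eta)-2\eta$, every vertex of class $A_j$ in the cube of $y$ is equal or adjacent to every vertex of class $A_l$ in the cube of $y+hz$. Jensen's inequality gives
\[ \En_N(f_N)\ge(1-2\eta)^2\frac{m+2}{\omega\gamma^2}\sum_U\sum_{j,l}p_jp_l\int_{U'}\int_{|z|<R_{jl}}\zeta D_{jl}^2\,dz\,dy . \]
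The function $z\cdot Du$ is odd in $z$, so it is orthogonal to $w_l-w_j$. By weak lower semicontinuity, the lower limit of the double integral is at least $\frac{\omega}{m+2}R_{jl}^{m+2}\int_{U'}|Du|^2$. Let $U'\uparrow U$, then $\eta\to0$, and then refine the intervals so that $\sum p_js_j^{(m+2)/2}\to\gamma$. This proves \eqref{liminf}.

\emph{Step 3: smooth functions.} For $v\in C^1(\M)$,
\[ \E\,\En_N(v)=\frac{N-1}{2c_N}\iint P_{xy}\,(v(x)-v(y))^2\,d\mu(x)\,d\mu(y), \]
where $P_{xy}$ is the probability of an edge given the two positions. By \eqref{tails}, $P_{xy}\le C\exp(-c(\|x-y\|/h)^m)$. For interior $x$, let $y$ have tangent coordinate $h\rho(x)z$. By \eqref{joint}, $P_{xy}\to\Pb(|z|^2<\xi\xi')$ for almost every $z$, where $\xi'$ is an independent copy of $\xi$. Moreover, for every vector $e$,
\[ \int_{\R^m}\Pb(|z|^2<\xi\xi')\,(z\cdot e)^2\,dz=\frac{\omega\gamma^2}{m+2}|e|^2 . \]
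Dominated convergence gives $\E\,\En_N(v)\to\En(v)$. Since $Iv\to v$ uniformly, Step 2 gives $(\En(v)-\En_N(v))_+\to0$ in probability. Together these imply $\En_N(v)\to\En(v)$ in probability.

Also $\|v\|_N\to\|v\|_{L^2(\mu)}$ for continuous $v$. By polarization, the density of $C^1$ in $H^1$, and the min-max principle, the eigenvalues $\lambda_j^N$ of $c_N^{-1}L$ satisfy $\lambda_j^N\le\lambda_j+o(1)$ in probability.

\emph{Step 4: eigenvectors.} By \eqref{tails}, $\Pb(\min a_x^m\le\eta N^{-1/k})\le(C\eta)^k$. The hypothesis $h^2N^{1/(2k)}\to0$ therefore gives $h^2(\min a_x)^{-m/2}\to0$ in probability. Pass to a subsequence along which this and the preceding statements hold almost surely.

Let $f_1,\dots,f_j$ be the first orthonormal eigenvectors. Their energies are bounded. By \eqref{I1} and Rellich's theorem we may assume that $If_i\to u_i$ in $L^2$, and that $\lambda_i^N\to\lambda_i'\le\lambda_i$. By \eqref{I2}, $\|f_i-If_i\|_N\to0$. Each $B_\nu$ contains at most $CN\mu(B_\nu)$ vertices, so the oscillation bound in \eqref{I1} yields
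\begin{equation}\label{norms}
\limsup\|f_i-v\|_N\le C\|u_i-v\|_{L^2(\mu)}\qquad\text{for every continuous }v .
\end{equation}
Approximating the $u_i$ by continuous functions shows that they are orthonormal.

Applying \eqref{liminf} to linear combinations gives $\En(\sum t_iu_i)\le\sum t_i^2\lambda_i'$. By min-max, $\lambda_i\le\lambda_i'$, so equality holds. The orthonormal functions $u_i$ then satisfy $\En(u_i)\le\lambda_i$, and by induction they are eigenfunctions. Take $v=u_i$ in \eqref{norms}. Since the original subsequence was arbitrary, the convergence holds in probability.
\end{proof}

\subsection{Homotopy type}

We first identify the largest relative radius $\bar a$ that can be found in every neighborhood of size $h$. If $\kappa=\infty$, put $\bar a=1$. By \eqref{vol} and Chernoff's inequality, w.h.p.\ all vertices then satisfy
\begin{equation}\label{conc}
1-o(1)\le a_x^m\le2+o(1).
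\end{equation}
If $\kappa<\infty$, pass to a subsequence with $\delta^m=N^{\alpha+o(1)}$, $0\le\alpha\le1$. Define $\tau\ge\kappa$ by $J(\tau)=\alpha$, and $\bar a$ by $k\bar a^m=\tau\log N$. The hypothesis of Theorem \ref{top}(a) says that $H(\tau)>1$, and that of (b) says that $H(\tau)<1$. In both parts $\tau>0$, and $\alpha=0$ is possible only if $\kappa>\kappa_*$. In all cases $\bar a\ge1-o(1)$ and $\bar a\ell\asymp\ell_+$.

For $\kappa<\infty$ put $t_x=ka_x^m/\log N$. Stirling's formula gives
\[ \Pb(\mathrm{Poi}(t\log N)<k)=N^{-J(t)+o(1)}, \]
locally uniformly in $t$. In the Poisson model, \eqref{vol} then gives
\begin{align}
\Pb(t_x\ge t)&\le N^{-J(\theta t)+o(1)},\label{up}\\
\Pb\big(\text{some vertex }x\in B(y,\ell_+)\text{ has }t_x\ge t\big)&\ge N^{-J(t)+o(1)}.\label{low}
\end{align}
For \eqref{low}, ask for exactly one point in a ball of measure $1/N$ about $y$, and fewer than $k$ further points in a concentric ball of measure at most $(t+o(1))\log N/N$. Both events depend only on a ball of radius $O(\ell_+)$.

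\begin{lem}[Large radii]\label{large}
Assume the hypotheses of either part of Theorem \ref{top}.
\begin{enumerate}
\item[(a)] Fix $\varepsilon,\eta>0$, and take $C_0$ large in terms of them if $\kappa=\infty$ or $\alpha=0$. W.h.p.\ every ball $B(y,\varepsilon h)$ contains a vertex with $a_z\ge(1-\eta)\bar a$.
\item[(b)] In the setting of Theorem \ref{top}(a), there is $\eta_0>0$, depending only on $m,\theta,\kappa,\tau$, with the following property w.h.p. Every clique $S$ of at most $m+1$ vertices, whose points are $2C_1\ell_+$-separated if $\kappa<\infty$, satisfies
\[ \sum_{x\in S}a_x^m\le(m+1)\vartheta(1-\eta_0)^m\bar a^m . \]
\end{enumerate}
\end{lem}

\begin{proof}
For $\kappa=\infty$, both parts follow from \eqref{conc}, Lemma \ref{good}(a) and $\vartheta\ge4$. Let $\kappa<\infty$.

(a) A ball of radius $\varepsilon h/2$ contains $c(\varepsilon h/\ell_+)^m$ disjoint balls of radius $C\ell_+$. These give independent trials in the Poisson model. If $\alpha>0$, there are $N^{\alpha+o(1)}$ trials. By \eqref{low}, each produces a suitable vertex with probability at least $N^{-J((1-\eta)^m\tau)+o(1)}$. Since $J((1-\eta)^m\tau)<\alpha$, all fail with probability at most $\exp(-N^c)$.

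If $\alpha=0$, then $\bar a\to1$ and $k\asymp\log N$. Each trial fails with probability at most $N^{-c}$, by Chernoff's inequality. There are at least $cC_0^m$ trials, so all fail with probability at most $N^{-2}$. In both cases a union bound over a net of at most $CN$ points finishes the proof.

(b) By \eqref{rmax} we may truncate the radii at $C_1\ell_+$. The truncated radii of separated vertices are independent in the Poisson model. The expected number of sets of at most $m+1$ vertices with diameter at most $C_1\delta\ell_+$ is at most $N^{1+m\alpha+o(1)}$. If such a set violates the inequality, then $\sum t_x\ge(m+1)\vartheta(1-\eta_0)^m\tau$. As $J$ is convex and nondecreasing with $J(0)=0$,
\[ \sum_{x\in S}J(\theta t_x)\ge(m+1)J\big(\theta\vartheta(1-\eta_0)^m\tau\big). \]
Round each $t_x$ to a multiple of $1/\log N$, which leaves $N^{o(1)}$ cases, and apply \eqref{up}. The expected number of violations is at most $N^{e+o(1)}$, where
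\[ e=1+m\alpha-(m+1)J\big(\theta\vartheta(1-\eta_0)^m\tau\big). \]
As $\eta_0\to0$, $e$ tends to $1-H(\tau)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}(a)]
We first delete the vertices with $r_x<a_0\ell\rho_-/4$, in increasing order of $r_x$. Such a vertex is not good. Lemma \ref{good}(b), with $\varepsilon=\varepsilon_0$, provides a good vertex $z$ with $r_z\ge4r_x$ and $\|x-z\|<\frac12\delta\sqrt{r_xr_z}$. A neighbor $y$ of $x$ that is still present has $r_y\ge r_x$, so
\[ \|y-z\|<\delta\sqrt{r_xr_y}+\tfrac12\delta\sqrt{r_xr_z}\le\delta\sqrt{r_yr_z}. \]
The link of $x$ is therefore a cone with apex $z$, and deleting $x$ preserves the homotopy type.

We apply Lemma \ref{rec} to the remaining graph, with $\eta=\eta_0/24$ and
\[ b(x)=(1-10\eta)\,b_0(x),\qquad b_0(x)=\delta\sqrt{\rho(x)\,\bar a\ell\,r_x}. \]
We have $\min b\ge ch$ and $\max b\le C\delta\ell_+\to0$.

For (ii), Lemma \ref{large}(a) gives a vertex $z$ within $\eta\min b$ of $y$ with $a_z\ge(1-\eta)\bar a$. It is good, so it was not deleted. If $\|x-y\|\le(1+3\eta)b(x)$, then
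\[ \|x-z\|\le(1-6\eta)b_0(x)<\delta\sqrt{r_xr_z}, \]
because $\rho(z)/\rho(x)\to1$ uniformly.

For (i), let $\sigma$ be a clique and $x_0$ its vertex of least radius. The diameter $d$ of $\sigma$ is at most $2\delta\sqrt{C_1r_{x_0}\ell_+}$. Hence $d\to0$, and $d\le Cb_0(x)$ for all $x\in\sigma$. If $\kappa=\infty$, put $\sigma'=\sigma$. Otherwise go through $\sigma$ in increasing order of radius, and put a vertex into $\sigma'$ if it is at least $2C_1\ell_+$ from those already chosen. Every omitted vertex is then within $2C_1\ell_+$ of a chosen vertex whose radius is no larger. We have $2C_1\ell_+\le\eta\min b$, because $h/\ell_+\to\infty$ if $\alpha>0$, and $h/\ell_+\ge cC_0$ if $\alpha=0$.

Project $\sigma'$ orthogonally to $T_{x_0}\M$, which does not increase distances, and apply Lemma \ref{jung} with $u_x=\delta r_x$. By Lemma \ref{large}(b),
\[ \Theta\le(1+o(1))(1-\eta_0)\,\delta\rho(x_0)\bar a\ell . \]
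Form the corresponding convex combination of the points of $\sigma'$ in $\R^n$, and let $y_\sigma$ be its image under $\Pi$. The normal components and the projection contribute $O(d^2)=o(b_0(x))$. So for every $x\in\sigma$,
\[ \|y_\sigma-x\|\le\big(\sqrt{1-\eta_0}+\eta+o(1)\big)b_0(x)\le b(x). \qedhere \]
\end{proof}

\subsection{Sharpness of the thresholds}

\begin{proof}[Proof of Theorem \ref{top}(b)]
Use the Poisson model, with radii truncated at $C_1\ell_+$ and $C_1$ large. Choose $N^{1-\alpha+o(1)}$ disjoint balls $B(y,C\delta\ell_+)$, of total measure at most $1/2$. In each, use tangent coordinates divided by $h\rho(y)\bar a$, and put $u_x=a_x/\bar a$. Then $t_x=\tau u_x^m$, and the edge condition reads $|x-x'|^2<(1+o(1))u_xu_{x'}$. The $u_x$ are bounded. So for large $C$, each ball contains all possible neighbors of the vertices considered below, and determines their radii.

Let $u=2+2/m$. Fix a small $\epsilon>0$, and then $\eta>0$ small in terms of $\epsilon$. Let $v_0,\dots,v_m$ be the vertices of a regular simplex centered at $0$ with edge length $(1+\epsilon)u$, so that $|v_i|^2=(1+\epsilon)^2u$. Let $V_i$ be the set of sample points within $\eta^2$ of $v_i$. Call the ball \emph{defective} if:
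\begin{enumerate}
\item for each $i$, some vertex $x_i$ within $\eta^2/2$ of $v_i$ has $u_{x_i}\ge(1+\epsilon+\eta)u$;
\item every vertex in $\bigcup V_i$ has $u_x\le(1+\epsilon+2\eta)u$;
\item every other vertex in the concentric ball of half the radius has $u_x\le1+\eta$.
\end{enumerate}
Put $\tau_1=(1+\epsilon+\eta)^m\vartheta\tau$. By \eqref{up}, and by \eqref{low} applied to $N^{\alpha+o(1)}$ disjoint balls, the $m+1$ independent events in (1) each have probability $N^{\alpha-J(\tau_1)+o(1)}$. By \eqref{up}, the probability that (2) fails in $V_i$ is smaller than this by a power of $N$, and that failure is independent of the other $m$ events. Condition (3) is independent of (1), and holds with probability $1-o(1)$ because $J((1+\eta)^m\tau)>\alpha$. The expected number of defective balls is therefore
\[ N^{1+m\alpha-(m+1)J(\tau_1)+o(1)}. \]
The exponent is positive for small $\epsilon$, since $H(\tau)<1$. The balls are independent, so the number of defective ones tends to infinity in probability. This transfers to the sample $X$, where w.h.p.\ the truncation has no effect.

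Consider a defective ball. Call an $m$-simplex \emph{transversal} if it has one vertex in each $V_i$. Every point is at distance at least $(1+\epsilon)\sqrt u$ from some $v_i$, and
\[ (1+\eta)(1+\epsilon+2\eta)u<\big((1+\epsilon)\sqrt u-\eta^2\big)^2 . \]
So no vertex outside $\bigcup V_i$ is adjacent to all vertices of a transversal. Define a cochain with value $1$ on transversals ordered by $i$, and $0$ on other simplices. An $(m+1)$-simplex with a transversal face has exactly two such faces, and they occur with opposite signs. The cochain is therefore a cocycle.

By Lemma \ref{large}(a) there are vertices $z_i$ within $\eta$ of $-v_i/(8m)$ with $u_{z_i}\ge1-\eta$. The $x_i$ are pairwise adjacent. So are the $z_i$, whose mutual distances are at most $(1+\epsilon)/2+2\eta$. For $l\ne i$, the vertex $z_i$ is adjacent to $x_l$, since
\[ \Big|v_l+\frac{v_i}{8m}\Big|^2=(1+\epsilon)^2u\Big(1-\frac{15}{64m^2}\Big)<u \]
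for small $\epsilon$. Thus $K$ contains the boundary of a cross-polytope with antipodal pairs $(x_i,z_i)$. This $m$-cycle has exactly one transversal facet, so the cocycle takes the value $\pm1$ on it. It takes the value $0$ on the cycles of the other balls. Hence the rank of $H_m(K;\mathbb Z)$ is at least the number of defective balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}(c) and (d)]
Let $S\subset X$ be nonempty with $|S|\le k+1$, and let $e(S)$ count the edges leaving $S$. The normalized indicator of $S$ has inner product at most $\|\phi\|_\infty\sqrt{|S|/N}=o(1)$ with any fixed eigenfunction $\phi$. Under spectral consistency it is therefore asymptotically orthogonal to any fixed number of leading eigenvectors. Its Rayleigh quotient must diverge:
\begin{equation}\label{cut}
\min_{1\le|S|\le k+1}\frac{e(S)}{c_N|S|}\to\infty\quad\text{in probability.}
\end{equation}

We now construct tight groups, for $k\le\log N$ and $0<s\le1$. Choose $cN/k$ disjoint balls $B_i=B(y_i,6\ell)$, and in each $B(y_i,2\ell)$ choose at least $cs^{-m}$ disjoint balls of radius $s\ell$. Let $E_i$ be the event that $B_i$ contains exactly $k+1$ vertices, all in one of these small balls. Then
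\[ \Pb(E_i)\ge\binom N{k+1}cs^{-m}\Big(\frac{cs^mk}N\Big)^{k+1}\Big(1-\frac{Ck}N\Big)^N, \]
so $\sum_i\Pb(E_i)\ge N(c_2s^m)^k$ for some $c_2\in(0,1)$. For $i\ne j$, the multinomial formula and $k^2/N\to0$ give $\Pb(E_i\cap E_j)\le(1+o(1))\Pb(E_i)\Pb(E_j)$.

Suppose that $N(c_2s^m)^k$ is bounded away from zero. By the second moment method, any events $E_i'\subset E_i$ with $\Pb(E_i')\ge\frac12\Pb(E_i)$ then have a union whose probability is bounded away from zero. On $E_i$, the vertices of the group $S_i$ have $r_x\le2s\ell$, and all other vertices are at distance at least $4\ell$ from them.

(c) Choose $c_3\le1$ so that $Nc_2^k\ge1$ for $k\le c_3\log N$. In that range take $s=\min(1,\delta^{-2})$. Since $N\ge\delta_*^{2mk}$,
\[ N(c_2s^m)^k\ge\min\big\{1,\ (c_2(\delta_*/\delta)^{2m})^k\big\}, \]
which is bounded away from zero under either hypothesis of (c). Suppose $x\in S_i$ were adjacent to $z\notin S_i$, at distance $d\ge4\ell$. Then $r_z\le d+r_x\le2d$, so $d^2<2\delta^2r_xd$ and $d<4\delta^2s\ell\le4\ell$. This is impossible, so $e(S_i)=0$.

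For $k>c_3\log N$, \eqref{rmax} shows that w.h.p.\ all edges are shorter than $R=Cc_0(\log N/N)^{1/m}$. Take $cN/\log N$ disjoint balls of radius $2R$, of total measure at most $1/2$. For small $c_0$, in the Poisson model each ball independently has probability at least $N^{-1/2}$ of containing exactly one vertex, located within $R$ of its center. So w.h.p.\ $G$ has an isolated vertex.

In both cases \eqref{cut} fails. Also $\delta\ell_+\to0$, so w.h.p.\ no edge joins different components of $\M$, each of which contains more than $k+1$ vertices. Hence $G$ has more components than $\M$ with probability bounded away from zero.

(d) The eigenvalues of $c_N^{-1}L$ are at most $N/c_N\le Ch^{-m-2}$, so spectral consistency forces $h\to0$. Suppose that $hN^{1/(4k)}\ge c$ along a subsequence. Then $k=o(\log N)$ along it, and we may take $s^m=N^{-1/k}/c_2\le1$.

Given $E_i$, the other vertices are independent samples from outside $B_i$. As $\mu(B_i)\le Ck/N$, they still satisfy the second bound in \eqref{tails}. An edge from $x\in S_i$ to another vertex $z$ requires $a_z\ge c\|x-z\|^2/(h^2s)$. Integrating over $z$,
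\[ \E[e(S_i)\mid E_i]\le C(k+1)N(h\sqrt s)^m\le C(k+1)\Lambda N^{-1/(2k)}\le C'(k+1)c_N . \]
By Markov's inequality, the events $E_i'=E_i\cap\{e(S_i)\le2C'(k+1)c_N\}$ have $\Pb(E_i')\ge\frac12\Pb(E_i)$. One of them occurs with probability bounded away from zero, contradicting \eqref{cut}.
\end{proof}

\section{Conclusion}

On a compact manifold, a single CkNN graph built from the empirical radii recovers the homotopy type, even with $k=1$. It recovers the Laplace--Beltrami spectrum as well when $4k>m+2$. A constant $k$ has a cost: the degree must grow like a power of $N$, whereas for $k$ above a fixed multiple of $\log N$ a logarithmic degree suffices. Compactness cannot simply be dropped, and topological consistency does not single out the CkNN bandwidth.

Some finer questions are left open. We have not found the best constant in \eqref{C} for growing $k$, nor rates of spectral convergence. For $\kappa\le\kappa_*$, the homotopy type is undecided at the critical exponent and for $\delta=N^{o(1)}$ above the connectivity threshold. On manifolds with boundary, $\alpha_*$ is proved only to be a sufficient exponent.

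\begin{thebibliography}{99}
\bibitem{ALS} D. Attali, A. Lieutier and D. Salinas, Vietoris--Rips complexes also provide topologically correct reconstructions of sampled shapes, \emph{Comput. Geom.} 46 (2013).
\bibitem{BM} J. A. Barmak and E. G. Minian, Strong homotopy types, nerves and collapses, \emph{Discrete Comput. Geom.} 47 (2012).
\bibitem{BS} T. Berry and T. Sauer, Consistent manifold representation for topological data analysis, \emph{Found. Data Sci.} 1 (2019); arXiv:1606.02353.
\bibitem{BIK} D. Burago, S. Ivanov and Y. Kurylev, A graph discretization of the Laplace--Beltrami operator, \emph{J. Spectr. Theory} 4 (2014).
\bibitem{CG} J. Calder and N. Garc\'ia Trillos, Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs, \emph{Appl. Comput. Harmon. Anal.} 60 (2022).
\bibitem{CTW} X. Cheng, Y. Tan and N. Wu, Improved convergence rate of $k$NN graph Laplacians: differentiable self-tuned affinity, arXiv:2410.23212.
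\bibitem{CW} X. Cheng and H.-T. Wu, Convergence of graph Laplacian with kNN self-tuned kernels, arXiv:2011.01479.
\bibitem{Da} D. A. Darling, On a class of problems related to the random division of an interval, \emph{Ann. Math. Statist.} 24 (1953).
\bibitem{Fe} H. Federer, Curvature measures, \emph{Trans. Amer. Math. Soc.} 93 (1959).
\bibitem{Fl} F. Flegel, Localization of the principal Dirichlet eigenvector in the heavy-tailed random conductance model, arXiv:1608.02415.
\bibitem{FHS} F. Flegel, M. Heida and M. Slowik, Homogenization theory for the random conductance model with degenerate ergodic weights and unbounded-range jumps, arXiv:1702.02860.
\bibitem{GS} N. Garc\'ia Trillos and D. Slep\v cev, A variational approach to the consistency of spectral clustering, \emph{Appl. Comput. Harmon. Anal.} 45 (2018).
\bibitem{Hi} A. Hickok, A family of density-scaled filtered complexes, arXiv:2112.03334.
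\bibitem{Ka} M. Kahle, Topology of random clique complexes, \emph{Discrete Math.} 309 (2009).
\bibitem{La} J. Latschev, Vietoris--Rips complexes of metric spaces near a closed Riemannian manifold, \emph{Arch. Math.} 77 (2001).
\bibitem{vL} U. von Luxburg, M. Belkin and O. Bousquet, Consistency of spectral clustering, \emph{Ann. Statist.} 36 (2008).
\bibitem{Ma} S. Majhi, Demystifying Latschev's theorem: manifold reconstruction from noisy data, \emph{Discrete Comput. Geom.} 74 (2025).
\bibitem{THJ} D. Ting, L. Huang and M. Jordan, An analysis of the convergence of graph Laplacians, \emph{Proc. ICML} (2010).
\bibitem{Vi} \v Z. Virk, Rips complexes as nerves and a functorial Dowker-nerve diagram, arXiv:1906.04028.
\bibitem{ZP} L. Zelnik-Manor and P. Perona, Self-tuning spectral clustering, \emph{Adv. Neural Inf. Process. Syst.} 17 (2004).
\end{thebibliography}

\end{document}
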